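# Spherical Caps and Strong Negative Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons proved that a subset of a sphere with at most one antipodal pair has strong negative type in the angular metric. We give a short proof from first principles. Earlier arguments recover a measure from its values on hemispheres or from its moments, using the Cramér–Wold theorem, spherical harmonics, or power series. We instead write the distance energy as a mean square over spherical caps. Arbitrarily small caps occur in this formula, which settles the case of equality at once. The only integral that we evaluate is that of $\cos^2$.

## 1. Introduction

Given Borel probability measures $\mu_1,\mu_2$ with finite first moments on a metric space $(X,d)$, consider the inequality

$$
\int d(x,y)\,\mathrm d(\mu_1-\mu_2)^2(x,y)\le 0, \tag{1.1}
$$

where the square denotes product measure. The space has *negative type* if (1.1) holds for all finitely supported $\mu_1,\mu_2$. It has *strict negative type* if, in addition, equality for such measures forces $\mu_1=\mu_2$. It has *strong negative type* if both statements hold without the restriction to finite support. The last notion is due to Zinger, Kakosyan and Klebanov (1992). Lyons (2013) showed that it is the property needed to carry the distance covariance test of Székely, Rizzo and Bakirov (2007) over to metric spaces.

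Let $S^n\subset\mathbb R^{n+1}$, $n\ge1$, be the unit sphere with the metric $d(x,y):=\arccos(x\cdot y)$, and let $Rx:=-x$. The uniform measures on two different antipodal pairs give equality in (1.1). Hjorth, Lisoněk, Markvorsen and Thomassen (1998) showed that a subset of $S^n$ has strict negative type unless it contains two such pairs. Lyons (2020) extended this to general measures:

**Theorem 1.1.** *Let $B\subset S^n$. If $B\cap RB$ is empty or is a single antipodal pair, then $(B,d)$ has strong negative type.*

As in Lyons's proof, measures on $B$ are Borel measures on $S^n$ concentrated on $B$, meaning that they are carried by a Borel subset of $B$. When $B$ is Borel, these are all the Borel measures on $B$. For arbitrary $B$, a convention of this kind is necessary (Remark 2.3).

Lyons expresses the left side of (1.1) as a mean square over hemispheres. His main task is then to show that hemispheres determine the antisymmetric part of a measure. For this he uses central projection, the Cramér–Wold theorem, and limiting arguments at the boundaries of hemispheres. Results of this kind had been obtained with spherical harmonics by Schneider (1970) and Rubin (1999). Hemispheres are also the starting point of the recent extension to star-shaped manifolds by Liu and Xu (2026).

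Another route comes from energy optimization. Bilyk, Dai and Matzke (2018) showed, using spherical harmonics, that the probability measures maximizing $\int d\,\mathrm d\mu^2$ are exactly the $R$-invariant ones. Theorem 1.1 follows quickly on applying this to $(\mu_1+R_*\mu_2)/2$. Tan (2017) reproved their result, and his argument gives the simplest earlier route to Theorem 1.1 that we know. It has three ingredients: the Maclaurin series of $\arccos$, including the signs of its coefficients and its convergence at $\pm1$; a tensor-power identity; and the determination of a measure by its moments. With these quoted, it is about as brief as our proof, which needs none of them.

We replace hemispheres by the caps

$$
C_r(t):=\{x\in S^n : t\cdot x>r\}\qquad(t\in S^n,\ 0\le r<1).
$$

Let $\sigma$ be the rotation-invariant measure on $S^n$ of total mass $(n+1)\pi$, so that $\int t_i^2\,\mathrm d\sigma(t)=\pi$ for each coordinate $t_i$. For a signed measure $\theta$, put $\bar\theta:=\theta-R_*\theta$.

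**Theorem 1.2.** *Every finite signed Borel measure $\theta$ on $S^n$ satisfies*

$$
\int\Big(\frac\pi2-d(x,y)\Big)\,\mathrm d\theta^2(x,y)
=\int_0^1\!\!\int \bar\theta\big(C_r(t)\big)^2\,\mathrm d\sigma(t)\,r\,\mathrm dr. \tag{1.2}
$$

*This quantity vanishes only if $\bar\theta=0$.*

Mean squares over caps go back to Stolarsky (1973), who showed that the weight $\mathrm dr$ on $[-1,1]$ produces the chordal distance. He allowed general weights, as did Brauchart and Dick (2013), and we follow the latter in integrating over $r$ first. Our observation is that the weight $r\,\mathrm dr$ on $[0,1]$ produces $d+\sin d$ in every dimension, and that antisymmetrization cancels the sine. We have not found (1.2) in the literature.

Because (1.2) involves arbitrarily small caps, there is no transform left to invert. The proof needs only Fubini's theorem and the fact that continuous functions determine a measure.

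## 2. Proofs

All integrands below are bounded and Borel, and all measures are finite, so the order of integration may be changed freely. We write $a_+:=\max\{a,0\}$.

**Lemma 2.1.** *For $x,y\in S^n$,*

$$
k(x,y):=\int_0^1\sigma\big(C_r(x)\cap C_r(y)\big)\,r\,\mathrm dr
=\frac{\pi-d(x,y)-\sin d(x,y)}4 .
$$

For $n=1$, this is the classical formula for the area common to the two discs with diameters $[0,x]$ and $[0,y]$.

*Proof.* Put $\alpha:=d(x,y)/2\in[0,\pi/2]$, and choose orthonormal coordinates in which $x$ and $y$ are $(\cos\alpha,\pm\sin\alpha,0,\dots,0)$. For $t\in S^n$, write $(t_1,t_2)=\rho(\cos\phi,\sin\phi)$ with $\rho\ge0$ and $-\pi<\phi\le\pi$. Then $t$ lies in both caps iff $r$ is less than

$$
\min\{t\cdot x,\ t\cdot y\}=t_1\cos\alpha-|t_2|\sin\alpha=\rho\cos(|\phi|+\alpha).
$$

The measure $\rho^2\,\mathrm d\sigma$ has mass $2\pi$ and is invariant under rotations of the $(t_1,t_2)$-plane, so its image under $\phi$ is Lebesgue measure on $(-\pi,\pi]$. Integrating over $r$ first, we get

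$$
k(x,y)=\frac12\int\big(\cos(|\phi|+\alpha)\big)_+^2\,\rho^2\,\mathrm d\sigma
=\int_\alpha^{\pi/2}\cos^2\psi\,\mathrm d\psi
=\frac{\pi-2\alpha-\sin2\alpha}4. \qquad\blacksquare
$$

*Proof of Theorem 1.2.* Since $x\in C_r(t)$ iff $t\in C_r(x)$, the right side of (1.2) equals

$$
\int k\,\mathrm d\bar\theta^2=\int\big[k(x,y)-k(x,-y)-k(-x,y)+k(-x,-y)\big]\,\mathrm d\theta^2(x,y).
$$

Negating one of the two points replaces $d$ by $\pi-d$ and leaves $\sin d$ unchanged. By Lemma 2.1, the bracket is therefore $\pi/2-d(x,y)$. This proves (1.2).

Suppose that (1.2) vanishes. Then there are $r$ arbitrarily close to $1$ such that $\bar\theta(C_r(t))=0$ for $\sigma$-a.e. $t$. Let $f$ be continuous on $S^n$, and let $f_r(x)$ be its $\sigma$-average over $C_r(x)$. The volume $v_r:=\sigma(C_r(x))>0$ does not depend on $x$, so for such $r$,

$$
\int f_r\,\mathrm d\bar\theta=\frac1{v_r}\int f(t)\,\bar\theta\big(C_r(t)\big)\,\mathrm d\sigma(t)=0.
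$$

As $r\to1$, the caps shrink to their centers and $f_r\to f$ uniformly. Hence $\int f\,\mathrm d\bar\theta=0$ for every continuous $f$, that is, $\bar\theta=0$. $\blacksquare$

*Proof of Theorem 1.1.* Let $\mu_1,\mu_2$ be probability measures concentrated on $B$, and put $\theta:=\mu_1-\mu_2$. Since $\theta$ has total mass $0$, (1.2) gives (1.1). If equality holds, then $\theta=R_*\theta$ by Theorem 1.2. Thus $\theta$ is concentrated on both $B$ and $RB$, hence on $B\cap RB$. If this set is empty, then $\theta=0$. If it is $\{p,-p\}$, then $\theta(\{p\})$ and $\theta(\{-p\})$ are equal and sum to $0$, so again $\theta=0$. $\blacksquare$

The proof is now complete; the following remarks are not needed for it.

**Remark 2.2.** The fact about hemispheres on which Lyons's proof rests is a consequence of ours. Let $H_t:=C_0(t)$, so that $\bar\theta(H_t)=\int\operatorname{sgn}(t\cdot x)\,\mathrm d\theta(x)$. The proportion of $t$ for which $t\cdot x$ and $t\cdot y$ have opposite signs is $d(x,y)/\pi$. Therefore,

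$$
\int\bar\theta(H_t)^2\,\mathrm d\sigma(t)=2(n+1)\int\Big(\frac\pi2-d(x,y)\Big)\,\mathrm d\theta^2(x,y).
$$

By Theorem 1.2, if $\theta(H_t)=\theta(H_{-t})$ for $\sigma$-a.e. $t$, then $\theta$ is $R$-invariant.

**Remark 2.3.** Theorem 1.1 would be false for some nonmeasurable $B$ if all measures on the relative Borel sets of $B$ were allowed. We use the Bernstein construction. There are continuum many uncountable compact subsets of $S^n$, each with continuum many points. By transfinite recursion, choose a point from each, never taking the antipode of an earlier choice. The resulting set $B$ has no antipodal pair.

By inner regularity, a Borel set disjoint from $B$ is null for every atomless probability measure $\mu$ on $S^n$. Hence $A\cap B\mapsto\mu(A)$, for Borel $A\subset S^n$, is a well-defined measure on $B$ whose image in $S^n$ is $\mu$. By (1.2), two different atomless $R$-invariant choices of $\mu$ give equality in (1.1).
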